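\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\title{Optimal bounds for multiple fibers and base singularities\\ of toric Fano fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a conjecture of McKernan and Shokurov, now a theorem of Birkar, the base of an $\eps$-lc Fano fibration of relative dimension $r$ is $\delta$-lc, and the multiplicities of its fibers are at most $1/\delta$, for some $\delta=\delta(r,\eps)>0$. Alexeev and Borisov asked how $\delta$ depends on $\eps$. We answer this for toric fibrations in every relative dimension. Let $q$ be a positive integer, $u_1=q$ and $u_{i+1}=u_i(u_i+1)$. The optimal value is $\delta(r,1/q)=1/(2u_r^2)$, with the single exception $\delta(2,1)=1/9$. In particular $\delta(r,\eps)\sim\frac12\eps^{2^r}$ as $\eps\to0$. The bounds follow from a sharp one-sided approximation theorem for lattice polytopes, and they are attained by explicit Mori fiber spaces. Some open problems are collected in the last section.
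\end{abstract}

\noindent{\small MSC 2020: 14M25, 14E30, 14J45, 52B20, 11H06.}

\setcounter{section}{-1}
\section{Introduction and outline.}

\noindent{\bf Introduction.}

\medskip\noindent
Induction on dimension in birational geometry requires one to control the base of a Fano fibration $f:X\to Z$ by its total space. McKernan conjectured that if $X$ is $\eps$-lc and $K_Z$ is $\Q$-Cartier, then $Z$ is $\delta$-lc for some $\delta>0$ depending only on $\eps$ and the dimensions. A stronger conjecture of Shokurov also bounds the multiplicities of the fibers over codimension one points. The toric case of McKernan's conjecture is due to Alexeev and Borisov [A-B] (cf.\ also [B-C] and [Am2]), and both conjectures were proved in general by Birkar [Bi]. Alexeev and Borisov raised the problem of finding the true dependence of $\delta$ on $\eps$, in particular its asymptotics as $\eps\to0$. Our aim is to solve this problem for toric fibrations.

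Let $r=\dim X-\dim Z$. For $r=1$ one can take $\delta=\eps^2/2$ with no toric assumption ([Ch1]; [H-J-L] for $\eps=1$). For toric fibrations with $r\ge2$, the best general bound known to us is that of B.~Chen [Ch2]:
$$
 1/\delta\;\le\;2^{2^r-1}\prod_{i=1}^r i^{2^i}\cdot\eps^{-2^r}. \eqno(0.1)
$$
He also gave examples showing that the exponent $2^r$ is optimal for multiplicities. For the singularities of the base, an example in [A-B] shows this when $r=2$. Optimal exponents have recently been found for the related problem of anticanonical volumes [B-D-Y]. The optimal value of $\delta$, however, was not known for any $r\ge2$ and any $\eps\le 1$.

For a real number $q\ge1$, put $u_1=q$, $u_{i+1}=u_i(u_i+1)$, and
$$
 H_r(q)\;=\;\begin{cases}9q^3&\text{if $r=2$ and $q<2$,}\\ 2u_r^2&\text{otherwise.}\end{cases}
$$
Our main result (Theorem 3.2.1 and Theorem 4.2.1) is the following.
\begin{quote}\it
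 For an $\eps$-lc toric Fano fibration of relative dimension $r$, with $0<\eps\le1$, one can take $\delta=1/H_r(1/\eps)$. When $1/\eps$ is an integer this value is optimal, both for the multiplicities and for the singularities of the base.
\end{quote}
For canonical singularities, that is $\eps=1$, the largest multiplicity compares with the earlier results as follows.
$$
\begin{array}{l|cccc}
 r&1&2&3&4\\ \hline
 \text{examples of [Ch2]}&1&5&41&1805\\
 \text{exact value }H_r(1)&2&9&72&3528\\
 \text{upper bound (0.1)}&2&128&13436928&\approx1.5\cdot10^{19}
\end{array}
$$

The first theme of the article is a problem in the geometry of numbers. As in [A-B], a valuation of small log discrepancy on $X$ is found among the multiples of a lift of a valuation on $Z$. This is a one-sided approximation problem for the ray polytope $S$ of the general fiber. We attach to $S$ a symmetric convex body of one dimension higher, for which Minkowski's theorem loses nothing in the extremal cases, and we determine how small its volume can be.

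The second theme is the passage back to fibrations. Here we allow a boundary that need not be invariant. We also treat the weaker hypothesis of [Ch2], under which only vertical divisors are assumed to have log discrepancy at least $\eps$. In that case we obtain $\delta=1/H_r(1+1/\eps)$. This improves (0.1) for all $r\ge2$ and is asymptotically optimal, but we do not claim that it is optimal for a fixed $\eps$.

The third theme is the construction of extremal fibrations, by a recursion that raises $r$ by one and replaces the parameter $q(q+1)$ by $q$.

Sec.~1 fixes notation and recalls standard facts. The approximation theorem is proved in Sec.~2.1 and extended to arbitrary lattice polytopes in Sec.~2.2. It is applied to fibrations in Sec.~3. The examples and the optimal constant are given in Sec.~4, and Sec.~5 lists what remains open.

\head{Convention 0.1 [contractions and pairs].}
Varieties are normal and defined over $\mathbb C$. A {\it toric contraction} is a projective toric morphism $f:X\to Z$ with $f_*\mathcal O_X=\mathcal O_Z$. A {\it pair} $(X,B)$ has an $\R$-divisor $B$ with coefficients in $[0,1]$ such that $K_X+B$ is $\R$-Cartier. It is {\it $\eps$-lc} if the log discrepancy $a(E,X,B)$ is at least $\eps$ for every prime divisor $E$ over $X$. We write $\mld(X)$ for the infimum of all $a(E,X,0)$.

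\head{Convention 0.2 [volumes].}
Volumes in a rational subspace or quotient of $\R^r$ are normalized so that the induced lattice has covolume $1$.

\bigskip\noindent{\bf Outline.}
{\small
\begin{quote}
1. Background and notation.\\
2. One-sided approximation in a lattice polytope.\\
\hspace*{1.5em}2.1 Polytopes without short lattice vectors.\\
\hspace*{1.5em}2.2 Arbitrary lattice polytopes.\\
3. Multiple fibers and singularities of the base.\\
\hspace*{1.5em}3.1 The log discrepancy function.\\
\hspace*{1.5em}3.2 The bounds.\\
4. Extremal fibrations.\\
\hspace*{1.5em}4.1 Extremal configurations.\\
\hspace*{1.5em}4.2 The optimal constant.\\
5. Problems for further study.
\end{quote}}

\section{Background and notation.}

\noindent$\bullet$ {\bf Toric geometry.}
Our general reference is [C-L-S].

\medskip{\it Notation}:
\begin{quote}
 $\Sigma'$, $\Sigma$: the fans of $X$ and $Z$, in the lattices $N'$ and $N$;\\
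 $\pi:N'\to N$: the homomorphism that defines $f$, with kernel $N_0$;\\
 $T_N$: the open torus of $Z$;\\
 $\Delta$: the reduced toric boundary of $X$;\\
 $D_e$: the invariant prime divisor of a primitive ray generator $e$;\\
 $\ord_v$: the invariant valuation of a point $v\in|\Sigma'|$;\\
 $E_v$: the corresponding prime divisor over $X$, for $v\in N'$ primitive.
\end{quote}

\head{Fact 1.1 [fibers of a toric contraction].}
([C-L-S, Chapters 3 and 4]; [H-L-Y, Proposition 2.1.4].)
{\it The map $\pi$ is surjective and $|\Sigma'|=\pi^{-1}|\Sigma|$. The cones of $\Sigma'$ in $N_{0,\R}$ form a complete fan. Its toric variety $F$ is the general fiber, and $f^{-1}(T_N)\cong F\times T_N$. For a ray generator $w$ of $\Sigma$, the components of the fiber over the generic point of $D_w$ are given by the $D_e$ with $\pi(e)=mw$, $m\ge1$. There is at least one such $e$, and $m$ is the multiplicity of that component.}

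\head{Fact 1.2 [log discrepancies and nefness].}
([C-L-S, Chapters 6 and 11].)
{\it The pair $(X,\Delta)$ is lc, $K_X=-\Delta$, and $a(E_v,X,\Delta)=0$. If $K_X$ is $\Q$-Cartier, then $a(E_v,X,0)$ is the value at $v$ of the function that is linear on each cone and equals $1$ on the ray generators. For $\eps\le1$, $X$ is $\eps$-lc if and only if this function is at least $\eps$ on all nonzero lattice points of $|\Sigma'|$. An invariant $\R$-Cartier divisor $D$ is nef over $Z$ if and only if $v\mapsto\ord_v(D)$ is convex on $\pi^{-1}(\sigma)$ for every $\sigma\in\Sigma$.}

\bigskip\noindent$\bullet$ {\bf Convex bodies.}
For a polytope $S$ with $0$ in its interior, let
$$\|z\|_S=\min\{\lambda\ge0\,|\,z\in\lambda S\}.$$
This function is subadditive and positively homogeneous, but in general $\|{-z}\|_S\ne\|z\|_S$. We use Minkowski's theorem in this form: an open, convex, origin-symmetric set in $\R^n$ of volume greater than $2^n\det\Lambda$ contains a nonzero point of the lattice $\Lambda$.

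\head{Fact 1.3 [section and projection].}
([R-S].)
{\it Let $K\subset\R^n$ be a convex body with $0$ in its interior, let $E$ be a rational subspace of codimension $p$, and let $\overline K$ be the image of $K$ in $\R^n/E$. Then
$\vol K\ge\binom np^{-1}\vol(K\cap E)\,\vol\overline K$.}

\medskip\noindent
Indeed, the fiber of $K$ over a point of the boundary of $\lambda\overline K$ contains a translate of $(1-\lambda)(K\cap E)$, and $\int_0^1(1-\lambda)^{n-p}\,p\lambda^{p-1}d\lambda=\binom np^{-1}$.

\bigskip\noindent$\bullet$ {\bf Sylvester numbers.}
Let $q\ge1$ be real, and let $u_i=u_i(q)$ be as in the Introduction. Then $u_i\ge i$ and $u_{i+1}(q)=u_i(q(q+1))$. Put
$$t_j=\frac q{u_{j+1}}\quad(j\ge0),\qquad s_i=\frac q{u_i+1}\quad(i\ge1).$$
Both sequences are strictly decreasing, and the recursion gives
$$
 t_0=1,\qquad t_{i-1}-t_i=s_i,\qquad t_i=s_i/u_i,\qquad s_1\cdots s_j=q^jt_j. \eqno(1.1)
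$$
Since $9q^3\ge2q^2(q+1)^2$ exactly when $\frac12\le q\le2$, we have $H_2(q)=\max\{9q^3,2u_2^2\}$. Thus each $H_r$ is an increasing function of $q$.

\section{One-sided approximation in a lattice polytope.}

In this section $S\subset\R^r$ is a polytope with vertices in $\Z^r$ and with $0$ in its interior, and $q\ge1$ is a real number.

\subsection{Polytopes without short lattice vectors.}

\noindent{\bf Definition 2.1.1 [$1/q$-lc polytope].}
$S$ is called {\it $1/q$-lc} if $\|y\|_S\ge1/q$ for all nonzero $y\in\Z^r$.

\medskip
This subsection is devoted to the following statement.

\head{Proposition 2.1.2 [approximation].}
{\it Let $r\ge1$, let $S$ be $1/q$-lc, and let $h>H_r(q)$. Then for every $x\in\R^r$ there are $y\in\Z^r$ and an integer $k\ge1$ such that}
$$\|y-kx\|_S+\frac kh<\frac1q. \eqno(2.1)$$

\noindent{\it Proof of Proposition 2.1.2.}
The function $(z,t)\mapsto\max\{\|z\|_S+t,\ \|{-z}\|_S-t\}$ is a norm on $\R^r\times\R$. Let $Q(S)$ be its unit ball, and put
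$$V(S)=2^{-(r+1)}\vol Q(S).$$

\head{Lemma 2.1.3 [reduction to a volume].}
{\it If $S$ is $1/q$-lc and $h>q^{r+1}/V(S)$, then {\rm(2.1)} has a solution with $k\ge1$ for every $x$.}

\pf The lattice $\{(y-kx,\,k/h)\,|\,y\in\Z^r,\ k\in\Z\}$ has covolume $1/h$. By Minkowski's theorem it has a nonzero point in the interior of $q^{-1}Q(S)$. After a change of sign we have $k\ge0$, and (2.1) holds. If $k=0$, then $y\ne0$ and $\|y\|_S<1/q$, which is excluded. \done

It therefore remains to show, for every $1/q$-lc polytope $S$, that
$$q^{r+1}/V(S)\;\le\;H_r(q). \eqno(2.2)$$

\head{Definition 2.1.4 [positive circuit].}
A {\it positive circuit of dimension $d\ge 1$} is a family $v_1,\dots,v_{d+1}$ that spans a $d$-dimensional space and satisfies a relation $\sum\beta_iv_i=0$ with all $\beta_i>0$. Any $d$ of its members are linearly independent. We normalize and order the {\it weights} $\beta_i$ so that
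$$\textstyle\sum\beta_i=1,\qquad\beta_1\ge\dots\ge\beta_{d+1},$$
and we call $T_j=\beta_{j+1}+\dots+\beta_{d+1}$ the {\it tails}.

\medskip
Every nontrivial linear relation with nonnegative coefficients among nonzero vectors is a sum of such relations supported on positive circuits. The following observation links circuits with $Q(S)$.

\head{Lemma 2.1.5 [inscribed zonotope].}
{\it If $v_1,\dots,v_{d+1}\in S$ is a positive circuit, then $Q(S)$ contains all points $\sum c_i\,(v_i,-1)$ with $|c_i|\le\beta_i$. If $d=r$, then}
$$V(S)\;\ge\;|\det(v_1,\dots,v_r)|\;\beta_1\cdots\beta_r.$$

\pf For $z=\sum c_iv_i$ we have $\pm z=\sum(\beta_i\pm c_i)v_i$, with nonnegative coefficients. Hence $\|{\pm z}\|_S\le1\pm\sum c_i$, which is the first assertion. For $d=r$ these points form a parallelepiped. Since $\sum\beta_i(v_i,-1)=(0,-1)$, the determinant of the vectors $(v_i,-1)$ is $\pm\det(v_1,\dots,v_r)/\beta_{r+1}$. The inequality follows. \done

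\noindent{\bf The weights of a circuit.}

\medskip\noindent
Part (a) of the next lemma is the product-sum inequality of Averkov [Av], which goes back to Hensley [He]; for its form with a parameter $q$, cf.\ [Am1] and [Zo]. Part (b) is a version of the classical estimate for sums of unit fractions (cf.\ [So]). We include the proofs, since our $q$ need not be an integer.

\head{Lemma 2.1.6 [tails].}
{\it Let $S$ be $1/q$-lc, and let $v_1,\dots,v_{d+1}\in S\cap\Z^r$ be a positive circuit. Then for $1\le j\le d$:
\begin{quote}
 {\rm(a)} $\beta_1\cdots\beta_j\le q^jT_j$;\\
 {\rm(b)} $T_j\ge t_j$.
\end{quote}}

\pf {\it (a)}: Suppose that the inequality fails. The conditions
$$|m_i-m\beta_i|<\beta_i/q\quad(1\le i\le j),\qquad |m-m_1-\dots-m_j|<1$$
on $(m_1,\dots,m_j,m)$ are given by linear forms of determinant $T_j$. They define a set of volume $2^{j+1}\beta_1\cdots\beta_j/(q^jT_j)>2^{j+1}$. So they have a nonzero integral solution, and we may take $m\ge0$. Then $m=\sum m_i$, so the $m_i$ do not all vanish, and $y=-\sum_{i\le j}m_iv_i$ is a nonzero lattice point. Adding $m+1/q$ times the relation gives
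$$y=\sum_{i\le j}\bigl((m+\tfrac1q)\beta_i-m_i\bigr)v_i+\sum_{i>j}(m+\tfrac1q)\beta_iv_i.$$
All coefficients are positive and their sum is $1/q$. Subtracting a small positive multiple of the relation shows that $\|y\|_S<1/q$, a contradiction.

\medskip\noindent{\it (b)}: Put $\Theta_i=T_i-t_i$. Then $\Theta_0=0$ and $s_i-\beta_i=\Theta_i-\Theta_{i-1}$. Suppose that $\Theta_i\ge0$ for all $i<j$. From $\log a\le a-1$ and summation by parts,
$$
 \log\frac{s_1\cdots s_j}{\beta_1\cdots\beta_j}\;\le\;\sum_{i\le j}\frac{s_i-\beta_i}{\beta_i}
 \;=\;\sum_{i<j}\Theta_i\Bigl(\frac1{\beta_i}-\frac1{\beta_{i+1}}\Bigr)+\frac{\Theta_j}{\beta_j}\;\le\;\frac{\Theta_j}{\beta_j}. \eqno(2.3)
$$
If $\Theta_j<0$, then (1.1) and (2.3) give $\beta_1\cdots\beta_j>q^jt_j>q^jT_j$, contrary to (a). So (b) follows by induction on $j$. \done

For integral $q$, the next estimate underlies the degree bounds for fake weighted projective spaces in [A-K-N] ($q=1$) and [Zo].

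\head{Lemma 2.1.7 [product of weights].}
{\it Let $\beta_1\ge\dots\ge\beta_{d+1}>0$ have sum $1$, and assume that $T_j\ge t_j$ for $1\le j\le d-1$. Then $\beta_1\cdots\beta_d\ge q^{d+1}/H_d(q)$.}

\pf Replacing $\beta_d$ and $\beta_{d+1}$ by their mean preserves the hypotheses and does not increase the product. So we may work in the $(d-1)$-dimensional affine space $\{\sum\beta_i=1,\ \beta_d=\beta_{d+1}\}$, on the polytope defined by the $d-1$ pairs of inequalities
$$\beta_j\ge\beta_{j+1},\qquad T_j\ge t_j\qquad(1\le j\le d-1).$$
All coordinates are positive on this polytope, and $\sum_{i\le d}\log\beta_i$ is concave. We may therefore assume that $\beta$ is a vertex.

The two inequalities of a pair cannot both be equalities. Indeed, let $T_j=t_j$. Then $\beta_j\ge s_j$. If $j\le d-2$, then $\beta_{j+1}\le s_{j+1}<s_j$. If $j=d-1$, then $\beta_d=t_{d-1}/2<s_{d-1}$. A vertex satisfies at least $d-1$ equalities, so it satisfies exactly one from each pair.

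Let $l\le d$ be the least index with $\beta_l=\beta_{d+1}$, and put $n=d+2-l$. By the above, $T_{l-1}=t_{l-1}$; this also holds trivially when $l=1$. Hence $\beta_l=\dots=\beta_{d+1}=q/(nu_l)$. By (2.3), which uses only the ordering and the tail inequalities, $\beta_1\cdots\beta_{l-1}\ge s_1\cdots s_{l-1}=q^l/u_l$. Therefore
$$\beta_1\cdots\beta_d\;\ge\;q^{d+1}/G_l,\qquad\text{where }G_l=n^{n-1}u_l^{\,n}.$$
We have $G_d=2u_d^2$. For $l<d$, that is $n\ge3$, the inequality $G_l\le G_{l+1}$ is equivalent to
$$\frac{n^{n-1}}{(n-1)^{n-2}}\;\le\;\frac{(u_l+1)^{n-1}}{u_l}.$$
The right side increases with $u_l\ge1$, so it is at least $2^{n-1}$. The left side is $64/9$ for $n=4$, and it is less than $3n\le2^{n-1}$ for $n\ge5$. For $n=3$ the left side is $9/2$, and the inequality holds when $u_l\ge2$. The only remaining case is $n=3$, $l=1$, $q<2$. There $d=2$ and $G_1=9q^3$. Thus $G_l\le H_d(q)$ in all cases. \done

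\noindent{\bf The volume estimate.}

\medskip\noindent
We prove (2.2) by induction on $r$. Choose a set $\mathcal A$ of vertices of $S$ that is minimal with $\cone(\mathcal A)=\R^r$. The polytope $\conv\mathcal A$ is again $1/q$-lc and $Q(\conv\mathcal A)\subset Q(S)$, so we may assume that $S=\conv\mathcal A$.

If $\mathcal A$ is a positive circuit, then (2.2) follows from Lemmas 2.1.5--2.1.7, because $|\det(v_1,\dots,v_r)|\ge1$. This covers the case $r=1$.

Suppose that $\mathcal A$ is not a positive circuit. We split off one circuit, in the manner of the decompositions of minimal polytopes used in [B-K-N]. By minimality, every positive circuit in $\mathcal A$ has dimension at most $r-1$. Choose $\mathcal A'\subset\mathcal A$ such that $L=\cone(\mathcal A')$ is a proper linear subspace of the largest possible dimension $r-p$. Then $1\le p\le r-1$. The polytope $S'=\conv\mathcal A'$ is $1/q$-lc in $L$. Every element of $\mathcal A$ occurs in a nonnegative relation, so there is a positive circuit $C\subset\mathcal A$ not contained in $L$. Let $d\le r-1$ be its dimension and let $\gamma_1\ge\dots\ge\gamma_{d+1}$ be its weights.

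\head{Lemma 2.1.8 [splitting off a circuit].}
{\it In this situation,}
$$\frac{q^{r+1}}{V(S)}\;\le\;\frac{q^{r-p+1}}{V(S')}\prod_{k=r-p}^{r-1}(k+2)\,u_k.$$

\pf The images of the elements of $C\setminus L$ in $\R^r/L$ are nonzero and satisfy a positive relation. So the images of some subset $C'\subset C\setminus L$ form a positive circuit. Then $\cone(\mathcal A'\cup C')$ is a linear subspace larger than $L$, and hence it is $\R^r$. By the minimality of $\mathcal A$ we get $C'=C\setminus L$. Thus $C\setminus L$ has exactly $p+1$ elements, and their images form a positive circuit that spans $\R^r/L$.

Let $z_0,\dots,z_p$ be these images, each multiplied by its weight in $C$. Then $\sum z_i=0$. By Lemma 2.1.5, the image of $Q(S)$ under $(z,t)\mapsto z\bmod L$ contains the zonotope $\sum_i[-z_i,z_i]$. Its volume is $2^p$ times the sum of the absolute values of the $p+1$ maximal minors of the $z_i$, and these absolute values are all equal. The minor that omits the element of smallest weight is a nonzero integer times the product of the other $p$ weights. Hence the volume is at least
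$$2^p(p+1)\,\gamma_{d-p+1}\cdots\gamma_d.$$
The section of $Q(S)$ by $L\times\R$ contains $Q(S')$. Fact 1.3 now gives
$$V(S)\;\ge\;\binom{r+1}p^{-1}(p+1)\,\gamma_{d-p+1}\cdots\gamma_d\;V(S').$$
For $1\le i\le p$, the weight $\gamma_{d+1-i}$ is the largest of the $i+1$ terms of the tail $T_{d-i}$. By Lemma 2.1.6(b), the equality $T_0=t_0$, and $d\le r-1$,
$$\gamma_{d+1-i}\;\ge\;\frac{t_{d-i}}{i+1}\;\ge\;\frac q{(i+1)\,u_{r-i}}.$$
The lemma follows, since $\binom{r+1}p\,p!=\prod_{k=r-p}^{r-1}(k+2)$. \done

By Lemma 2.1.8 and the induction hypothesis for $S'$, it suffices to check that
$$(k+2)\,u_k\,H_k(q)\;\le\;H_{k+1}(q)\qquad(k\ge1).$$
For $k\ne2$ this follows from $(k+2)u_k\le(u_k+1)^2$, which holds because $u_k\ge k$. For $k=2$, the inequality $4q\le(q+1)^2$ gives $H_2(q)\le\frac94u_2^2$. So the left side is at most $9u_2^3$, and $9u_2^3\le2u_2^2(u_2+1)^2$ because $u_2\ge2$.

This proves (2.2), and with it Proposition 2.1.2. \done

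\subsection{Arbitrary lattice polytopes.}

If $S$ is not assumed to be $1/q$-lc, one can project along a short vector, at the price of replacing $q$ by $q+1$. This plays the role of the induction on the relative dimension in [B-C] and [Ch2].

\head{Proposition 2.2.1 [approximation in general].}
{\it For arbitrary $S$ and $h>H_r(q+1)$, the inequality {\rm(2.1)} has a solution with $k\ge1$ for every $x$.}

\pf Put $H_0(q)=q$. For $r=0$ take $k=1$. We use induction on $r$, for all $q\ge1$ at once.

If $S$ is $1/(q+1)$-lc, apply Proposition 2.1.2 with $q+1$ in place of $q$. Otherwise there is a primitive $e\in\Z^r$ with $\|e\|_S<1/(q+1)$. Denote images modulo $\R e$ by a bar, and put $q'=q(q+1)$. We have
$$H_{r-1}(q'+1)\;\le\;H_{r-1}\bigl((q+1)(q+2)\bigr)\;\le\;H_r(q+1)\;<\;h.$$
The middle inequality is an equality for $r\ge2$, and it reads $(q+1)(q+2)\le2(q+1)^2$ for $r=1$. By induction there are $k\ge1$ and a lattice point $\bar y$ with
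$$\|\bar y-k\bar x\|_{\overline S}+k/h<1/q'.$$
Choose a lift $z$ of $\bar y-k\bar x$ with $\|z\|_S=\|\bar y-k\bar x\|_{\overline S}$. There is a lattice lift $y$ of $\bar y$ such that $y-kx=z+\theta e$ with $0\le\theta<1$. Then
$$\|y-kx\|_S+\frac kh\;<\;\frac1{q(q+1)}+\frac1{q+1}\;=\;\frac1q.$$
\done

\section{Multiple fibers and singularities of the base.}

In this section $f:X\to Z$ is a toric contraction of relative dimension $r\ge1$, and $(X,B)$ is a pair with $-(K_X+B)$ nef over $Z$. The divisor $B$ need not be invariant. This includes Fano fibrations, where $B=0$, and log Calabi--Yau fibrations, where $K_X+B\sim_\R0$ over $Z$.

\subsection{The log discrepancy function.}

\noindent{\bf Lemma 3.1.1 [convexity].}
{\it There is a positively homogeneous function $A$ on $|\Sigma'|$ such that:
\begin{quote}
 {\rm(a)} $A(v)=a(E_v,X,B)$ for every primitive $v$;\\
 {\rm(b)} $A(e)\le1$ for every ray generator $e$ of $\Sigma'$;\\
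 {\rm(c)} $A$ is convex, hence subadditive, on $\pi^{-1}(\sigma)$ for every $\sigma\in\Sigma$.
\end{quote}}

\pf On the open torus of $X$ we can write $B=\sum b_j\operatorname{div}(g_j)$, with $b_j>0$ and Laurent polynomials $g_j$. The divisor
$$D=\textstyle\sum b_j\operatorname{div}(g_j)-(B-\Delta)$$
is invariant and $\R$-linearly equivalent to $-(K_X+B)$. Put
$$A(v)=\ord_v(D)-\textstyle\sum b_j\ord_v(g_j).$$
For primitive $v$ this equals $a(E_v,X,\Delta)+\ord_v(\Delta-B)=a(E_v,X,B)$. This gives (a), and (b) follows from $B\ge0$. The first term of $A$ is convex on $\pi^{-1}(\sigma)$ by Fact 1.2. Each $\ord_v(g_j)$ is a minimum of linear functions of $v$, so it is concave. This gives (c). \done

Identify $N_0$ with $\Z^r$, and let $S$ be the convex hull of the ray generators of the general fiber $F$. By Fact 1.1, $0$ lies in the interior of $S$. By Lemma 3.1.1,
$$A(z)\le\|z\|_S\qquad\text{for all }z\in N_{0,\R}. \eqno(3.1)$$

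\subsection{The bounds.}

For a prime divisor $P$ over $Z$, let $t_P$ be the infimum of $a(E,X,B)/m_E$ over all prime divisors $E$ over $X$ such that $\ord_E$ restricts to $m_E\ord_P$ on $\mathbb C(Z)$, with $m_E\ge1$. This is the lc threshold of the pullback of $P$ over its generic point, which defines the discriminant in Shokurov's conjecture.

\head{Theorem 3.2.1 [bounds].}
{\it Let $0<\eps\le1$ and $q=1/\eps$. Assume one of the following.
\begin{quote}
 {\rm(i)} $(X,B)$ is $\eps$-lc. In this case put $H=H_r(q)$.

 {\rm(ii)} $a(E,X,B)\ge\eps$ for every $E$ whose center does not dominate $Z$. In this case put $H=H_r(q+1)$.
\end{quote}
Then:
\begin{quote}
 {\rm(a)} Every component of the fiber over a codimension one point of $Z$ has multiplicity at most $H$.

 {\rm(b)} If $K_Z$ is $\Q$-Cartier, then $Z$ is $1/H$-lc.

 {\rm(c)} If $B$ is invariant, then $t_P\ge1/H$ for every prime divisor $P$ over $Z$.
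\end{quote}}

\pf We first show that
$$A(v)\ge1/H\quad\text{for every real $v\in|\Sigma'|$ with $\pi(v)\in N\setminus\{0\}$.} \eqno(3.2)$$
Suppose that this fails for some $v$, and choose $h>H$ with $A(v)\le1/h$. Since $\pi$ is surjective, $v=v_0+x$ with $v_0\in N'$ and $x\in N_{0,\R}$. In case (i), $S$ is $1/q$-lc by (3.1), and we apply Proposition 2.1.2. In case (ii) we apply Proposition 2.2.1. We obtain $k\ge1$ and $y\in N_0$ satisfying (2.1). The lattice point
$$v'=kv_0+y=kv+(y-kx)$$
has $\pi(v')=k\pi(v)\ne0$. By subadditivity and (3.1),
$$A(v')\;\le\;k/h+\|y-kx\|_S\;<\;\eps.$$
The primitive vector on the ray of $v'$ then gives a divisor of log discrepancy less than $\eps$ whose center does not dominate $Z$. This contradiction proves (3.2).

\medskip\noindent{\it (a)}: The fibers over $T_N$ are reduced. If $\pi(e)=mw$ as in Fact 1.1, then (3.2) applied to $e/m$ gives $1/m\ge A(e/m)\ge1/H$.

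\medskip\noindent{\it (b)}: Let $w$ be a nonzero lattice point of a cone $\sigma\in\Sigma$. Write $w=\sum c_iw_i$, with $c_i\ge0$ and with $w_i$ the ray generators of $\sigma$. Choose ray generators $e_i$ of $\Sigma'$ with $\pi(e_i)=m_iw_i$. The point $v=\sum c_ie_i/m_i$ lies over $w$, so
$$1/H\;\le\;A(v)\;\le\;\textstyle\sum c_i/m_i\;\le\;\sum c_i.$$
The right side is the value at $w$ of the log discrepancy function of $Z$. Now apply Fact 1.2.

\medskip\noindent{\it (c)}: Let $E$ lie over $P$. The orders of the characters along $E$ and $P$ define lattice points $v\in|\Sigma'|$ and $w\in|\Sigma|$ with $\pi(v)=m_Ew$. Since $\Delta-B$ is invariant and $\R$-Cartier,
$$a(E,X,B)=a(E,X,\Delta)+A(v)\ge A(v).$$
If $w\ne0$, then $A(v)/m_E\ge1/H$ by (3.2). If $w=0$, the center of $P$ meets $T_N$. Over $T_N$ the pair $(X,B)$ is the product of an lc pair with a smooth variety, so $t_P\ge1$. \done

\noindent{\it Remark 3.2.2 [comparison with (0.1)].}
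In case (ii), the proof of (3.2) uses only divisors whose centers map onto the center of $\ord_{\pi(v)}$. So the bound is local on $Z$, as it is in [Ch2]. By induction on $i$ one has $u_i(q+1)\le u_i(2)\,q^{2^{i-1}}$, whence $H_r(q+1)\le H_r(2)\,q^{2^r}$. Here $H_2(2)=72$ and $H_r(2)<2\cdot3^{2^r}$. The constant in (0.1) is $128$ for $r=2$, and it is at least $6^{2^r}/2$ for $r\ge3$. Thus the bound in (ii) is smaller than (0.1) for every $r\ge2$ and every $\eps\le1$.

\medskip
For a fixed fiber of Picard number one, Alexeev and Borisov proved that $\delta\ge C\eps^{r+1}$ for some constant $C$. The argument above identifies this constant.

\head{Corollary 3.2.3 [multiplicity and degree].}
{\it Assume that $(X,B)$ is $\eps$-lc and that the fan of $F$ has $r+1$ rays. The latter holds if $f$ is a $\Q$-factorial Mori fiber space. Then {\rm(a)}, {\rm(b)} and {\rm(c)} hold with}
$$H=(-K_F)^r/\eps^{r+1}.$$

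\pf The ray generators $v_i$ of $F$ form a positive circuit. In the coordinates $\xi_i=1+\langle m,v_i\rangle$, $1\le i\le r$, the anticanonical polytope of $F$ is $\{\xi_i\ge0,\ \sum_{i\le r}\beta_i\xi_i\le1\}$. Hence
$$(-K_F)^r=\bigl(|\det(v_1,\dots,v_r)|\,\beta_1\cdots\beta_r\bigr)^{-1}.$$
By Lemma 2.1.5 this is at least $1/V(S)$. So (3.2) holds for the stated $H$, by Lemma 2.1.3 in place of Proposition 2.1.2. This $H$ is at least $1$ if $Z$ has an invariant divisor, by the proof of (a). In general it is at least $1$ because otherwise Lemma 2.1.3 would apply with $h=1$, when (2.1) is impossible. The rest of the proof is unchanged. \done

\noindent{\it Remark 3.2.4 [Mahler's inequality].}
Let $S^\circ$ be the polar of $S$. The body $Q(S)$ is polar to the convex hull of $\pm(S^\circ\times\{1\})$, whose volume is at most $2^{r+1}\vol(S^\circ)/(r+1)$ by [R-S]. The symmetric Mahler inequality $\vol K\vol K^\circ\ge4^n/n!$, a proof of which is announced in [OA], would therefore give $1/V(S)\le r!\vol S^\circ=\vol(-K_F)$. Granting it, Corollary 3.2.3 holds for every $F$, with $\vol(-K_F)$ in place of $(-K_F)^r$. Nothing else in this article depends on this remark.

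\section{Extremal fibrations.}

In this section $q$ is a positive integer.

\subsection{Extremal configurations.}

\noindent{\bf Definition 4.1.1 [configuration].}
A {\it configuration of type $(r,q,h)$} consists of primitive vectors $v_0,\dots,v_r\in\Z^r\times\{0\}$ that form a positive circuit of dimension $r$, and a primitive vector $p\in\Z^r\times\{h\}$ with $h>0$, such that:
\begin{quote}
 $(*)$\quad if $\sum c_iv_i+cp$ is a nonzero lattice point, with $c_i,c\ge0$, then its {\it total} $\sum c_i+c$ is at least $1/q$.
\end{quote}

\noindent{\bf Example 4.1.2 [type $(1,q,2q^2)$].}
Take $v_0=(1,0)$, $v_1=(-1,0)$ and $p=(2q-1,\,2q^2)$. Let $(y,k)$ be a nonzero lattice point with total $g$. Then $c=k/(2q^2)$ and $g\ge|y-(2q-1)c|+c$. Hence
$$g\ge\frac{k-qy}q\qquad\text{and}\qquad g\ge y-\frac{(q-1)k}{q^2}.$$
If $k>qy$, the first inequality gives $g\ge1/q$. If $k\le qy$, then $y\ge1$, and the second gives $g\ge y/q\ge1/q$. \done

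\noindent{\bf Example 4.1.3 [type $(2,1,9)$].}
Take the circuit $(1,0,0)$, $(0,1,0)$, $(-1,-1,0)$, and $p=(6,4,9)$. In coordinates $(a,b,k)$, the linear forms
$$\ell_1=a+b-k,\qquad\ell_2=-2a+b+k,\qquad\ell_3=a-2b+k/3$$
are at most $1$ on all four vectors. Suppose that a lattice point has total less than $1$. Then $k\ge0$ and all $\ell_i<1$ at this point. Since $\ell_1$ and $\ell_2$ are integral, $\ell_1,\ell_2\le0$. From $\ell_3=k/3-\ell_1-\ell_2<1$ we get $\ell_1=\ell_2=0$ and $k\le2$. Thus $a=2b$ and $k=3b$, so the point is $0$. \done

\noindent{\bf Lemma 4.1.4 [recursion].}
{\it Let $\bar v_i,\bar p$ be a configuration of type $(r-1,\,q(q+1),\,h)$. Add a new first coordinate. Then the vectors
$$(1,0),\qquad(-q,\bar v_i),\qquad(-q,\bar p)$$
form a configuration of type $(r,q,h)$.}

\pf The vectors are primitive, and all but the last form a positive circuit of dimension $r$. Consider a nonzero lattice point $(n,\bar y)$ written as a nonnegative combination of them. Let $c_0$ be the coefficient of $(1,0)$ and let $g$ be the sum of the other coefficients. Then $n=c_0-qg$, and the total is
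$$c_0+g=n+(q+1)g.$$
If $n\ge1$, the total is at least $1$. If $n\le-1$, then $qg\ge1$, so the total is at least $1/q$. If $n=0$, then $\bar y\ne0$. In this case $g\ge1/(q(q+1))$ by $(*)$, and the total is again at least $1/q$. \done

\noindent{\bf Corollary 4.1.5 [existence].}
{\it For all positive integers $r$ and $q$ there is a configuration of type $(r,q,H_r(q))$.}

\pf For $(r,q)=(2,1)$ use Example 4.1.3. Otherwise start from Example 4.1.2 with the parameter $u_r$, and apply Lemma 4.1.4 with the parameters $u_{r-1},\dots,u_1$ in turn. \done

The same numbers $u_i$ occur in the examples of [Am1], [Zo] and [Ch2].

\subsection{The optimal constant.}

\noindent{\bf Theorem 4.2.1 [sharpness].}
{\it Let $r$ and $q$ be positive integers, and let $h=H_r(q)$. There are projective, $\Q$-factorial, $1/q$-lc toric Mori fiber spaces of relative dimension $r$,
$$X_1\to\PP^1\qquad\text{and}\qquad X_2\to\PP(1,1,2h),$$
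such that the first has a fiber of multiplicity $h$ and the base of the second has minimal log discrepancy $1/h$.}

\pf Take a configuration $v_i,p$ of type $(r,q,h)$, and put $p'=(0,\dots,0,-1)\in\Z^r\times\Z$.

\medskip\noindent{\it (a) The fans}:
The fan of $X_1$ lies in $\Z^r\times\Z$. Its maximal cones are generated by $r$ of the $v_i$ together with one of $p,p'$. It maps to the fan of $\PP^1$ by the last coordinate.

The fan of $X_2$ lies in $(\Z^r\times\Z)\times\Z$. Its maximal cones are generated by $r$ of the $(v_i,0)$ together with two of $(p,1)$, $(p,-1)$, $(p',0)$. By the last two coordinates it maps to the complete fan with rays $(h,1)$, $(h,-1)$, $(-1,0)$. This is the fan of $\PP(1,1,2h)$.

In both cases the fan is complete and simplicial, and counting rays shows that the relative Picard number is one. Over each maximal cone of the base, the fan is linearly isomorphic over $\R$ to the product of an orthant with the fan spanned by the circuit $v_0,\dots,v_r$. So the anticanonical class is relatively ample. Both morphisms are therefore projective Mori fiber spaces.

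\medskip\noindent{\it (b) The singularities of the total spaces}:
By Fact 1.2, we must show that every nonzero lattice point of a maximal cone has sum of coefficients at least $1/q$.

First consider a cone that contains $p'$, respectively $(p',0)$. Its generators other than the $v_i$ map to a basis of the lattice of the base, so their coefficients are integers. Either one of them is at least $1$, or all of them vanish and $(*)$ applies.

For the other cones of $X_1$ the assertion is $(*)$. For the other cones of $X_2$, let $c_\pm$ be the coefficients of $(p,\pm1)$. Then $c_+-c_-$ is an integer. If it is nonzero, then $c_++c_-\ge1$. If it is zero, then $(*)$ applies with $c=c_++c_-$.

\medskip\noindent{\it (c) The invariants}:
By Fact 1.1, the divisor $D_p\subset X_1$ has multiplicity $h$ in its fiber. The only singular cone of $\PP(1,1,2h)$ is generated by $(h,\pm1)$. On it the log discrepancy function is $(a,b)\mapsto a/h$, whose least value at a nonzero lattice point is $1/h$. \done

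Let $\delta_{r,n}(\eps)$ be the infimum of $\mld(Z)$ over all $\Q$-factorial $\eps$-lc toric Mori fiber spaces $X\to Z$ with $\dim Z=n$ and $\dim X=n+r$. This is the optimal constant in the toric case of McKernan's conjecture.

\head{Corollary 4.2.2 [the question of Alexeev and Borisov].}
{\it For all $r\ge1$, $n\ge2$ and $0<\eps\le1$,
$$\frac1{H_r(1/\eps)}\;\le\;\delta_{r,n}(\eps)\;\le\;\frac1{H_r(\lfloor1/\eps\rfloor)}.$$
In particular $\delta_{r,n}(1/q)=1/H_r(q)$ for every positive integer $q$, independently of $n$, and}
$$\lim_{\eps\to0}\ \delta_{r,n}(\eps)\big/\eps^{2^r}\;=\;\tfrac12.$$

\pf The lower bound is Theorem 3.2.1(b). For the upper bound, take the product of $X_2\to\PP(1,1,2h)$ with $\PP^{n-2}$, for $q=\lfloor1/\eps\rfloor$. The limit follows because $u_r$ is a monic polynomial in $q$ of degree $2^{r-1}$. \done

\noindent{\it Remark 4.2.3.}
The same examples show that the bound in case (ii) of Theorem 3.2.1 is asymptotically optimal as $\eps\to0$. They also give equality in Corollary 3.2.3, since $(-K_F)^r/\eps^{r+1}\le H_r(q)$ by Lemmas 2.1.6 and 2.1.7. Example 4.1.3 gives a del Pezzo fibration with canonical singularities, general fiber $\PP^2$, and a fiber of multiplicity $9$. For terminal del Pezzo fibrations, toric or not, the multiplicity is at most $6$ by Mori and Prokhorov [M-P].

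\section{Problems for further study.}

We close with four questions that the present method does not settle.

\head{Problem 5.1 [intermediate values of $\eps$].}
Determine $\delta_{r,n}(\eps)$ when $1/\eps$ is not an integer. Corollary 4.2.2 only places it between two explicit values.

\head{Problem 5.2 [vertical hypothesis].}
Does Proposition 2.2.1 hold with $H_r(q)$ in place of $H_r(q+1)$? If so, the two cases of Theorem 3.2.1 have the same optimal constant.

\head{Problem 5.3 [terminal singularities].}
Find the largest multiplicity of a fiber of a terminal toric Mori fiber space of relative dimension $r$.

\head{Problem 5.4 [beyond the toric case].}
Theorem 4.2.1 shows that the constant $\delta(r,1/q)$ for arbitrary Fano fibrations is at most $1/H_r(q)$. For $r=1$ equality holds by [Ch1]. Does it hold for some $r\ge2$? The first open case is whether a del Pezzo fibration with canonical singularities can have a fiber of multiplicity greater than $9$.

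\begin{thebibliography}{B-K-N}\small

\bibitem[A-B]{AB} V.~Alexeev and A.~Borisov, {\it On the log discrepancies in toric Mori contractions}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 142} (2014); arXiv:1208.3271.

\bibitem[Am1]{Am1} F.~Ambro, {\it Variation of log canonical thresholds in linear systems}, Int.\ Math.\ Res.\ Not.\ (2016); arXiv:1411.2770.

\bibitem[Am2]{Am2} F.~Ambro, {\it On toric Fano fibrations}, arXiv:2212.13862.

\bibitem[Av]{Av} G.~Averkov, {\it On the size of lattice simplices with a single interior lattice point}, SIAM J.\ Discrete Math.\ {\bf 26} (2012).

\bibitem[A-K-N]{AKN} G.~Averkov, J.~Kr\"umpelmann and B.~Nill, {\it Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results}, Adv.\ Math.\ {\bf 274} (2015); arXiv:1309.7967.

\bibitem[B-K-N]{BKN} G.~Balletti, A.~Kasprzyk and B.~Nill, {\it On the maximum dual volume of a canonical Fano polytope}, Forum Math.\ Sigma {\bf 10} (2022).

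\bibitem[B-D-Y]{BDY} P.~Bie, P.~Du and Z.~Yu, {\it Sharp polynomial upper bounds for anticanonical volumes}, arXiv:2610.10537.

\bibitem[Bi]{Bi} C.~Birkar, {\it Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem[B-C]{BC} C.~Birkar and Y.~Chen, {\it Singularities on toric fibrations}, arXiv:2010.07651.

\bibitem[Ch1]{Ch1} B.~Chen, {\it Optimal bound for singularities on Fano type fibrations of relative dimension one}, arXiv:2210.08469.

\bibitem[Ch2]{Ch2} B.~Chen, {\it Effective bound for singularities on toric fibrations}, arXiv:2311.00985.

\bibitem[C-L-S]{CLS} D.~Cox, J.~Little and H.~Schenck, {\it Toric varieties}, Grad.\ Stud.\ Math.\ 124, Amer.\ Math.\ Soc., 2011.

\bibitem[H-J-L]{HJL} J.~Han, C.~Jiang and Y.~Luo, {\it Shokurov's conjecture on conic bundles with canonical singularities}, Forum Math.\ Sigma {\bf 10} (2022).

\bibitem[He]{He} D.~Hensley, {\it Lattice vertex polytopes with interior lattice points}, Pacific J.\ Math.\ {\bf 105} (1983).

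\bibitem[H-L-Y]{HLY} Y.~Hu, C.-H.~Liu and S.-T.~Yau, {\it Toric morphisms and fibrations of toric Calabi-Yau hypersurfaces}, Adv.\ Theor.\ Math.\ Phys.\ {\bf 6} (2002), 457--505.

\bibitem[M-P]{MP} S.~Mori and Yu.~Prokhorov, {\it Multiple fibers of del Pezzo fibrations}, Proc.\ Steklov Inst.\ Math.\ {\bf 264} (2009).

\bibitem[OA]{OA} OpenAI, {\it The symmetric Mahler conjecture and its equality cases}, preprint, September 2026, github.com/openai/math.

\bibitem[R-S]{RS} C.~A.~Rogers and G.~C.~Shephard, {\it Convex bodies associated with a given convex body}, J.\ London Math.\ Soc.\ {\bf 33} (1958).

\bibitem[So]{So} K.~Soundararajan, {\it Approximating 1 from below using $n$ Egyptian fractions}, arXiv:math/0502247.

\bibitem[Zo]{Zo} Y.~Zou, {\it Optimal upper bounds for anti-canonical volumes of singular toric Fano varieties}, arXiv:2407.19870.

\end{thebibliography}

\end{document}
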